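# Exact Learning Exponents for Unrealizable Rules in Binary Tree Networks

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Generalization is studied, without the replica method, in large tree networks of any depth with binary weights, trained by Gibbs learning on examples from a larger teacher. The excess generalization error is proved to decay with the exponent $k=2^m/(2^m-1)$, where $m$ counts the layers from the first noisy one to the output. If the input layer is noisy the decay is $(\ln\alpha/\alpha)^k$, and the exact prefactor and the freezing temperature are found. If only hidden layers are noisy the decay is $\alpha^{-k}$. For the tree committee machine two replica predictions are thereby disproved. With input noise the exponent is $4/3$ and not $2/3$. With hidden noise alone there is no transition to optimal learning. Instead the symmetry between the hidden units is broken, and a fraction of order $\alpha^{-2}$ of them stays at a finite distance from the teacher. In a committee of $K$ units optimal learning is recovered at $\alpha$ of order $\sqrt K$.

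## 1. Introduction

A network with binary weights can identify a realizable rule from a finite number $\alpha$ of examples per weight [2],[3]. If the teacher is larger than the student, the missing units act as noise and even the best student has an error $\epsilon_{opt}>0$. The question is then whether the generalization error $\epsilon_g$ reaches $\epsilon_{opt}$ at finite $\alpha$, and if not, how fast it gets there.

Sporre [1] treated this problem with the frozen one-step replica symmetry breaking ansatz of [4], taking all hidden units to have the same overlap with the teacher. He predicted $\epsilon_g-\epsilon_{opt}\sim(\ln\alpha/\alpha)^k$, with $k=2$ for the perceptron and $k=2/3$ for the large tree committee machine with input noise. For hidden noise alone he predicted a transition to optimal learning. Replica calculations have since been made for binary perceptrons with more general noise [5] and for noisy trees with continuous weights [6],[7].

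On the rigorous side, upper bounds on learning curves follow from counting students in shells of equal error [8] and from variance-sensitive bounds [9]. Lower bounds for error minimization have been obtained from Gaussian limits in a different setting [10]. Exact formulas are known for Bayes-optimal learning [11],[12], and recently for the free energy of the Ising perceptron with random patterns [13],[14]. None of these gives the learning curve of error counting in a multilayer network.

In this paper the asymptotic learning curve is determined for every depth and every placement of the noise, with no assumption on the overlaps. The upper bounds refine the shell argument of [8]. The main new ingredient is a matching lower bound on the decrease in training error that a student can get by fitting noise. Table (1) compares the results with [1].

| Machine | First noisy layer | Prediction in [1] | Proved here |
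|---|---|---|---|
| perceptron | input | $(\ln\alpha/\alpha)^2$ | $(\ln\alpha/\alpha)^2$, with prefactor |
| committee | input | $(\ln\alpha/\alpha)^{2/3}$ | $(\ln\alpha/\alpha)^{4/3}$, with prefactor |
| committee | hidden | zero at finite $\alpha$ | order $\alpha^{-2}$, never zero |
| depth $D$ | input | | $(\ln\alpha/\alpha)^{k}$, $m=D$, with prefactor |
| depth $D$ | layer $j\ge2$ | | order $\alpha^{-k}$, $m=D-j+1$ |

Table 1: *Decay of $\epsilon_g-\epsilon_{opt}$ at fixed temperature, with $k=2^m/(2^m-1)$.*

The machine and two bounds on its free energy are given in section (2). Input noise is treated in section (3) and hidden noise in section (4). The bounds are proved in appendix A and the weight space is described in appendix B. The asymptotic results are derived in appendix C, and the finite committee is treated in appendix D.

## 2. A Large Binary Tree Machine.

Let the student be a tree with layers $i=1,\dots,D$ above the inputs, which form layer 0. A unit in layer $i$ has $K_i$ children and outputs the sign of their weighted sum. The signs of the higher weights can be absorbed in the first layer, so these weights are set to 1. A student is then a vector $w\in\{\pm1\}^N$, $N=K_1\cdots K_D$.

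The teacher is a tree of the same kind with $L_i\ge K_i$ children per unit, and it contains the student's tree. Its weights on the student's inputs form the vector $v$. All $K_i$ and $L_i$ are odd. The inputs are independent, and either standard Gaussian or uniform on $\pm1$.

The thermodynamic limit is any sequence with

$$\min_i K_i\to\infty,\qquad \sqrt{K_i/L_i}\to\gamma_i\in(0,1]. \tag{2.1}$$

No relation between the $K_i$ is required. Layer $i$ is called noisy if $\gamma_i<1$, and $j$ denotes the first noisy layer, which is assumed to exist. We put

$$m=D-j+1,\qquad \theta=2^{-m},\qquad k=\frac1{1-\theta}. \tag{2.2}$$

The perceptron is $D=1$. The committee machine of [1] is $D=2$, with $\gamma_1=\delta$ and $\gamma_2=\gamma$.

The energy $E(w)$ is the number of errors on $P=\lfloor\alpha N\rfloor$ independent examples. The trained student is drawn with probability proportional to $e^{-\beta E(w)}$. For $\beta=\infty$ it is any minimizer of $E$.

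"With high probability" refers to the limit (2.1) at fixed $\alpha$ and $\beta$. For a random $Y$, the notation $Y\simeq y(\alpha)$ means that for each $\eta>0$ and all large $\alpha$, $|Y/y-1|\le\eta$ with high probability. For deterministic quantities it means that the ratio tends to 1. Constants $c,C>0$ depend only on $\gamma_1,\dots,\gamma_D$ and may change from line to line.

### 2.1. Generalization Error

Let $\rho(w,w')$ be the probability that two students disagree on a random input, and let $\Delta(w)=\epsilon_g(w)-\epsilon_g(v)$. Define

$$A(p)=\frac1\pi\arccos(1-2p)=\frac2\pi\arcsin\sqrt p,\qquad B_i(p)=\frac1\pi\arccos[\gamma_i(1-2p)]. \tag{2.1.1}$$

For an input $z$ let $p_z=\mathbf 1[w_z\ne w'_z]$ and $\epsilon_z=\mathbf 1[w_z\ne v_z]$. For a student unit $z$ in layer $i$ let

$$p_z=A(\bar p_z),\qquad \epsilon_z=B_i(\bar\epsilon_z), \tag{2.1.2}$$

where the bar is the mean over the $K_i$ children of $z$.

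**Lemma 1.** *Uniformly in $w$ and $w'$, $\rho=p_{out}+o(1)$ and $\epsilon_g=\epsilon_{out}+o(1)$, where "out" is the output unit.*

*Proof.* Proceed by induction on the layer. The signals from different children are independent and symmetric, with unit variance. The normalized teacher and student fields at $z$ therefore have unit variances and covariance $\gamma_i(1-2\bar\epsilon_z)+o(1)$. Along any subsequence on which this covariance converges, the central limit theorem gives a Gaussian pair, which puts no mass on the axes. Its signs differ with probability $\pi^{-1}\arccos$ of the covariance. Since the sequence of students was arbitrary, the convergence is uniform. Two students are treated in the same way, with 1 in place of $\gamma_i$. ∎

The $B_i$ are increasing, so $v$ is asymptotically optimal. Thus $\epsilon_{opt}=e_D$, where $e_0=0$ and $e_i=B_i(e_{i-1})$, and $\epsilon_g-\epsilon_{opt}=\Delta+o(1)$. For $i\ge j$ we have $0<e_i<1/2$, and we put

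$$\kappa_i=B_i'(e_{i-1})=\frac{2\gamma_i}{\pi\sin\pi e_i},\qquad \kappa=\kappa_j\cdots\kappa_D. \tag{2.1.3}$$

### 2.2. Free Energy

For a set $S$ of students let

$$\Phi_S(\beta)=\frac1{\beta N}\ln\sum_{w\in S}e^{-\beta[E(w)-E(v)]},\qquad \phi_S=\mathbb E\,\Phi_S . \tag{2.2.1}$$

This is minus the free energy per weight, measured from $v$. At $\beta=\infty$ it is $\max_S[E(v)-E(w)]/N$. The function $\phi_S$ is nonincreasing in $\beta$, and $\phi_S(\infty)\ge\phi_S(\beta)-\ln|S|/(\beta N)$.

Replacing one example changes $N\Phi_S$ by at most 2, so $\Phi_S-\phi_S\to0$ in probability by the Efron–Stein inequality. The Gibbs probability of $S$ is at most $e^{-\beta N(\Phi_S-\Phi_{S'})}$ for any other set $S'$. Hence, also for $\beta=\infty$,

$$\limsup\phi_S<\liminf\phi_{S'}\ \Longrightarrow\ \text{the trained student avoids } S\text{ with high probability.} \tag{2.2.2}$$

**Lemma 2.** *For every finite $\beta_0\le\beta$,*

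$$\phi_S(\beta)\le\frac{\ln|S|}{\beta_0N}-\alpha\min_S\Delta+\frac{\alpha\beta_0e^{\beta_0}}4\max_{S\times S}\rho+o(1). \tag{2.2.3}$$

For the opposite bound, call $S$ a *block family* with parameters $(b,\nu,\rho_*)$ if its members are labelled by $\{1,\dots,b\}^n$, where $n/N\to\nu>0$, and uniformly

$$\rho(w,w')\ge\rho_*\,\chi(w,w')-o(1). \tag{2.2.4}$$

Here $\chi$ is the fraction of the $n$ labels on which $w$ and $w'$ differ. With independent standard Gaussians $g_l$, let $\Lambda_b(s)=\mathbb E\ln\sum_{l=1}^be^{sg_l}$ and $M_b=\mathbb E\max_{l\le b}g_l$.

**Lemma 3.** *For a block family and finite $\beta$,*

$$\phi_S(\beta)\ge\frac\nu\beta\Lambda_b(s)-\alpha\max_S\Delta-o(1),\qquad s^2=\frac{\alpha\beta^2e^{-\beta}\rho_*}{2\nu}. \tag{2.2.5}$$

*Consequently, for every $\beta\in(0,\infty]$ and every finite $\beta_1>0$,*

$$\phi_S(\beta)\ge M_b\sqrt{\tfrac12\alpha\nu\rho_*e^{-\beta_1}}-\alpha\max_S\Delta-\frac{\nu\ln b}{\beta_1}-o(1). \tag{2.2.6}$$

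Both lemmas are proved in appendix A.

## 3. Noise in the Input Layer.

Let $\gamma_1<1$, so that $k=2^D/(2^D-1)$. Flipping a small fraction $d$ of the weights costs $\kappa d$ in generalization error. It changes the output with a much larger probability, of order $d^\theta$, since each layer takes a square root. The student can exploit the resulting fluctuations of $E$, and the balance between the two effects fixes $d$.

**Theorem 1.** *Let $\gamma_1<1$. For every fixed $\beta\in(0,\infty]$,*

$$\epsilon_g-\epsilon_{opt}\simeq\frac{2\kappa}{\pi^2}\left[\frac{(2k-1)^2}{2k\kappa^2}\,\frac{\ln\alpha}\alpha\right]^k . \tag{3.1}$$

*The difference $\epsilon_{opt}-\min_wE(w)/P$ is asymptotic to the right side of (3.1) divided by $2k-1$.*

*More generally, let $\beta$ depend on $\alpha$, with $\kappa\alpha\beta/\ln\alpha\to t\in(k,\infty]$, and put $t_0=\min(t,2k-1)$. Then*

$$\epsilon_g-\epsilon_{opt}\simeq\frac{2\kappa}{\pi^2}\left[\frac{(k-1)\,t_0^2}{2k(t_0-k)\kappa^2}\,\frac{\ln\alpha}\alpha\right]^k . \tag{3.2}$$

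The prefactor in (3.2) decreases with $t$ up to $t=2k-1$ and is constant from there on. To leading order the learning curve thus freezes at the temperature $\kappa\alpha/[(2k-1)\ln\alpha]$.

For the perceptron, (3.1) reads

$$\epsilon_g-\epsilon_{opt}\simeq\frac{81\pi}{64}\,\frac{(1-\gamma_1^2)^{3/2}}{\gamma_1^3}\left(\frac{\ln\alpha}\alpha\right)^2, \tag{3.3}$$

which confirms the replica exponent. For the committee machine it reads

$$\epsilon_g-\epsilon_{opt}\simeq\frac2{\pi^2\kappa^{5/3}}\left(\frac{25}{24}\frac{\ln\alpha}\alpha\right)^{4/3},\qquad
\kappa=\frac{4\gamma\delta}{\pi^2\sqrt{1-\delta^2}\sqrt{1-(\frac{2\gamma}\pi\arcsin\delta)^2}} . \tag{3.4}$$

This contradicts equation (3.3.2) of [1]. The power $4/3$ does appear there, but only for the overlap between two students.

## 4. Noise in the Hidden Layers.

### 4.1. Large Networks

Let $\gamma_1=1$. Flipping a fraction $d$ of the weights in every first-layer unit now costs at least of order $\sqrt d$. This is why the teacher looks stable when all overlaps are taken equal. It is much cheaper to put the same number of flips in a few units.

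Let $d_z$ be the fraction of wrong weights in the first-layer unit $z$, and let $R_z=1-2d_z$ be its overlap with the teacher.

**Theorem 2.**

*(a) If any layer is noisy, then for every $\alpha>0$ and $\beta\in(0,\infty]$ there is a $u>0$ such that $\epsilon_g-\epsilon_{opt}\ge u$ with high probability.*

*(b) Let $j\ge2$. There are $c,C>0$ and $R_0<1$, depending only on the $\gamma_i$, with the following property. For every $\beta\in(0,\infty]$ and all large $\alpha$, with high probability,*

$$c\,\alpha^{-k}\le\epsilon_g-\epsilon_{opt}\le C\alpha^{-k}, \tag{4.1.1}$$

*and the fraction of first-layer units with $R_z\le R_0$ also lies between $c\,\alpha^{-k}$ and $C\alpha^{-k}$.*

For the committee machine with $\delta=1$ and $\gamma<1$ the exponent is $k=2$. Part (a) rules out the transition to optimal learning predicted in [1]. A jump in $\epsilon_g$ may still occur, but it cannot end at $\epsilon_{opt}$. Part (b) identifies the assumption that fails. The mean overlap is $1-O(\alpha^{-2})$ by (B.2) below, while a positive fraction of the units has overlap at most $R_0$.

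### 4.2. A Finite Committee

The transition returns if the number of hidden units is held fixed, but at an $\alpha$ that grows with this number.

**Theorem 3.** *Let $D=2$ with Gaussian inputs and $K_1=L_1\to\infty$. Fix $K=K_2<L=L_2$ and put $\gamma^2=K/L$. There are absolute constants $c,C>0$ such that, with high probability:*

*(a) if $\alpha\ge C\sqrt K/\gamma^2$, then $v$ is the only minimizer of $E$;*

*(b) if $C/\sqrt K\le\alpha\le c\sqrt K(1-\gamma^2)/\gamma^2$, then all minimizers have $\Delta$ bounded away from zero.*

The scale $\sqrt K$ can be understood as follows. One hidden unit decides the student's vote on about $\alpha\sqrt K$ examples per weight of that unit. On these examples the teacher's answer has a correlation of only about $1/\sqrt K$ with the correct output of the unit. The signal-to-noise ratio per weight is thus $\alpha/\sqrt K$.

## 5. Summary.

The asymptotic learning curve of a large binary tree network has been determined for all depths and all placements of the noise. Its exponent depends only on the number of layers from the first noisy one to the output. A logarithm is present exactly when the input layer is noisy, and in that case the prefactor and the freezing temperature were found as well.

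For the committee machine the exponent is $4/3$ with input noise and $2$ with hidden noise alone. In the second case the hidden units are not equivalent, and optimal learning needs $\alpha$ of order $\sqrt K$.

The prefactor in (4.1.1) has not been determined, and nothing has been claimed about the positions of spinodal points.

## A. The Free Energy Bounds

**Adding one example.** Let $\langle\cdot\rangle$ be a Gibbs measure on $S$ that is independent of a new example. Let $y$ be the $\langle\cdot\rangle$-probability that the student errs on this example, and let $y_v$ indicate that $v$ errs. When the example is added, the logarithm of the partition sum in (2.2.1) changes by

$$J=\beta y_v+\ln(1-y+ye^{-\beta}).$$

The second derivative of $\ln(1-y+ye^{-\omega})$ with respect to $\omega$ is $y(1-y)e^{-\omega}/(1-y+ye^{-\omega})^2$. For $0\le\omega\le\beta$ it lies between $e^{-\beta}y(1-y)$ and $e^{\beta}y(1-y)$.

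Now average over the example. We have $\mathbb E(y-y_v)=\langle\Delta\rangle$. Two students disagree precisely when one of them errs and the other does not, so $2\,\mathbb E\,y(1-y)=\langle\rho\rangle$, taken over two independent replicas. Taylor's formula gives

$$\frac{\beta^2e^{-\beta}}4\langle\rho\rangle\le\mathbb EJ+\beta\langle\Delta\rangle\le\frac{\beta^2e^{\beta}}4\langle\rho\rangle . \tag{A.1}$$

**Proof of Lemma 2.** Start from $\ln|S|$ and add the $P$ examples one at a time at inverse temperature $\beta_0$, using the upper bound in (A.1). Then use $\phi_S(\beta)\le\phi_S(\beta_0)$. ∎

**Proof of Lemma 3.** The examples are traded continuously for a Gaussian field that is additive over the blocks. This is a comparison of Sudakov–Fernique type, carried out with the interpolation method of [15] in its Poisson form [16]. Poisson and Gaussian disorder are compared in a related way in [17].

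Write $(l_1,\dots,l_n)$ for the labels of $w$, and let $g_{a,l}$ be independent standard Gaussians. Let $E_\omega$ be the energy on a Poisson number of examples with mean $\omega P$. For $0\le\omega\le1$ put

$$F(\omega)=\mathbb E\ln\sum_{w\in S}\exp\Big(-\beta[E_\omega(w)-E_\omega(v)]+s\sqrt{1-\omega}\sum_{a=1}^ng_{a,l_a}\Big).$$

The sum factorizes at $\omega=0$, so $F(0)=n\Lambda_b(s)$. One example changes the logarithm by at most $\beta$, so $|F(1)-\beta N\phi_S|\le\beta\sqrt P$.

The field $\sum_ag_{a,l_a}$ has covariance $n(1-\chi)$. Differentiating the Poisson law and integrating by parts in the Gaussians gives

$$F'(\omega)=P\,\mathbb EJ-\frac{s^2n}2\,\mathbb E\langle\chi\rangle_\omega ,$$

where $J$ is computed in the interpolating Gibbs measure. By (A.1) and (2.2.4),

$$F'(\omega)\ge-\beta P\max_S\Delta+\Big(\frac{P\beta^2e^{-\beta}\rho_*}4-\frac{s^2n}2\Big)\mathbb E\langle\chi\rangle_\omega-o(N).$$

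The bracket is $o(N)$ by the choice of $s$. Integrating over $\omega$ proves (2.2.5).

To get (2.2.6), use $\phi_S(\beta)\ge\phi_S(\infty)\ge\phi_S(\beta_1)-n\ln b/(\beta_1N)$. Then apply (2.2.5) at $\beta_1$ together with $\Lambda_b(s)\ge sM_b$. ∎

## B. The Weight Space

For a node $z$ in layer $i$ let $\Delta_z=\epsilon_z-e_i\ge0$. Then $\Delta_{out}=\Delta+o(1)$ and

$$\Delta_z=\Psi_i(\bar\Delta_z),\qquad\Psi_i(x)=B_i(e_{i-1}+x)-e_i .$$

Since $B_i'\ge2\gamma_i/\pi$, we have $\Psi_i(x)\ge cx$. Averaging layer by layer shows that

$$\text{the mean of }\Delta_z\text{ over any layer is at most }C\Delta_{out}. \tag{B.1}$$

For $i\ge j$ we also have $\Psi_i'(0)=\kappa_i$ and $\Psi_i(x)\le Cx$. Finally,

$$\frac2\pi\sqrt p\le A(p)\le\min\big(\sqrt p,\ \tilde A(p)\big),\qquad \tilde A(p)=\frac2\pi\sqrt p+p .$$

Let $h$ be the binary entropy function in nats, and put $a=2^\theta(2/\pi)^{2-2\theta}$. Let $\Sigma(u)$ be the upper limit of $N^{-1}\ln\#\{w:\Delta(w)\le u\}$. Let $r(u)$ be the upper limit of the largest $\rho$ between two such students.

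**Lemma 4.**

*(a) If $j=1$, then as $u\to0$,*

$$\Sigma(u)\le(1+o(1))\frac u\kappa\ln\frac1u,\qquad r(u)\le(1+o(1))\,a\,(u/\kappa)^\theta .$$

*(b) If $j\ge2$, then $\Sigma(u)\le Cu$ and $r(u)\le Cu^\theta$ for all $u>0$.*

*Proof.* By Lemma 1 it is enough to treat the students with $\Delta_{out}\le u$.

(a) Fix $\eta>0$ and choose $x_0>0$ so that $\Psi_i(x)\ge(1-\eta)\kappa_ix$ for $x\le x_0$ and all $i$. Call a unit bad if $\bar\Delta_z>x_0$. Call a weight bad if it lies below a bad unit, and good otherwise. By (B.1) and Markov's inequality, the fraction of bad weights is at most $f=Cu/x_0$.

Let $y_z$ be the fraction of the weights below $z$ that are wrong and have no bad unit on their path up to and including $z$. If $z$ is bad then $y_z=0$. Otherwise $y_z$ is the mean over the children. By induction, $\Delta_z\ge(1-\eta)^i\kappa_1\cdots\kappa_i\,y_z$ in layer $i$. Hence at most $d_+N$ good weights are wrong, where

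$$d_+=\frac{u}{(1-\eta)^D\kappa}.$$

The set of bad weights is a union of first-layer units, so it can be chosen in at most $2^{N/K_1}=e^{o(N)}$ ways. The values on it can be chosen in at most $2^{fN}$ ways. For small $u$, the wrong good weights can be chosen in at most $e^{Nh(d_+)}$ ways. Thus $\Sigma(u)\le h(d_+)+f\ln2$.

For two such students, separate the first-layer units whose weights are good for both from the rest. Jensen's inequality for the concave function $\tilde A$ bounds the mean of $p_z$ over layer 1 by $\tilde A(2d_+)+2f$. It bounds the mean over each later layer by $\tilde A$ of the preceding mean. Since $f=O(u)$ is negligible beside $\sqrt u$, this gives $r(u)\le(1+o(1))\,a\,d_+^\theta$. Now let $\eta\to0$.

(b) In layer 1 we have $\Delta_z=A(d_z)$, so (B.1) gives

$$\operatorname{mean}_zA(d_z)\le C\Delta_{out}. \tag{B.2}$$

There are $(K_1+1)^{N/K_1}=e^{o(N)}$ profiles $(d_z)$, and

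$$\text{a profile contains at most }\exp\big(N\operatorname{mean}_zh(d_z)\big)\text{ students.} \tag{B.3}$$

Since $h\le CA$ on $[0,1]$, the bound on $\Sigma$ follows.

Below layer $j$, $\Delta_z$ equals $p_z$ for the pair $(w,v)$. By (B.1) its mean over layer $j-1$ is at most $Cu$. Apply $A(p)\le\sqrt p$ and Jensen's inequality in each of the $m$ remaining layers. This gives $\rho(w,v)\le Cu^\theta+o(1)$, and the triangle inequality for $\rho$ completes the proof. ∎

**Lemma 5.**

*(a) If $j=1$, then for each integer $b\ge4$ there is a block family with $\nu=1/b$. As $b\to\infty$, $\rho_*\simeq ab^{-\theta}$, and the common limiting value of $\Delta$ on the family is $\simeq\kappa/b$.*

*(b) If $j\ge2$, then for each $f\in(0,1]$ there is a block family with $b=4$, $\nu=f/4$, $\rho_*\ge cf^\theta$ and $\Delta\le Cf+o(1)$.*

*Proof.* In case (a), call all first-layer units active. In case (b), select $\lfloor fK_j\rfloor$ children of every unit in layer $j$, and call a first-layer unit active if it is selected or lies below a selected unit.

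In each active unit fix $\lfloor K_1/b\rfloor$ disjoint blocks of $b$ weights. Let $S$ consist of the students that differ from $v$ in exactly one weight per block and nowhere else. The labels are the positions of these weights.

In case (a), $\Delta\to\Psi_D\circ\dots\circ\Psi_1(1/b)\simeq\kappa/b$. In case (b), $\Delta_{out}\le\Psi_D\circ\dots\circ\Psi_j(f)\le Cf$.

It remains to check (2.2.4). For a unit $z$ with blocks below it, let $\chi_z$ be the fraction of these blocks on which $w$ and $w'$ differ. Let $\bar p_z^*$ and $p_z^*$ be the values of $\bar p_z$ and $p_z$ when $\chi_z=1$. They depend only on the layer, and they are at most $1/2$ because $b\ge4$. We claim that $p_z\ge\chi_zp_z^*$.

In layer 1, $\bar p_z=\chi_z\bar p_z^*$. In a higher layer, $\bar p_z\ge\chi_z\bar p_z^*$ by induction, since the children that carry blocks carry equally many. The function $A$ is increasing, is concave on $[0,1/2]$ and vanishes at 0. Therefore

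$$p_z\ge A(\chi_z\bar p_z^*)\ge\chi_zA(\bar p_z^*)=\chi_zp_z^* .$$

By Lemma 1, (2.2.4) holds with $\rho_*=\lim p_{out}^*$. In case (a) this is the $D$-fold iterate of $A$ at $2/b$. In case (b) it is the $m$-fold iterate at $f/2$, because $A(1/2)=1/2$. The stated estimates follow. ∎

## C. Asymptotics

In this appendix, bounds on $\phi_S$ refer to its upper or lower limit under (2.1).

**Proof of Theorem 1.** Put $\lambda=\ln\alpha/\alpha$ and

$$U=\kappa\Big(\frac{a\lambda}{4\kappa^2}\Big)^k=\frac{2\kappa}{\pi^2}\Big(\frac\lambda{2\kappa^2}\Big)^k .$$

Then

$$\ln(1/U)\simeq k\ln\alpha,\qquad a(U/\kappa)^\theta=4\kappa U/\lambda . \tag{C.1}$$

The function

$$\psi(x)=\frac{kx}{t_0}+t_0x^\theta-x$$

is strictly concave and tends to $-\infty$, since $t_0>k$. Its maximum $\psi_*>0$ is attained at $x_*$, where

$$x_*^{1-\theta}=\frac{\theta t_0^2}{t_0-k}. \tag{C.2}$$

As $\theta=(k-1)/k$, equation (3.2) is the statement $\Delta\simeq x_*U$. Equation (3.1) is the case $t=\infty$.

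*Upper bound.* Use Lemma 2 with $\beta_0=\min(\beta,(2k-1)\lambda/\kappa)\simeq t_0\lambda/\kappa$. Fix a small $\eta>0$. Choose $u_0$ so that the factors $1+o(1)$ in Lemma 4(a) are at most $1+\eta$ for $u\le2u_0$.

The students with $\Delta>u_0$ have $\phi\le\ln2/\beta_0-\alpha u_0+\alpha\beta_0$, which is negative for large $\alpha$. Cover the others by the core $\Delta\le\eta U$ and by the shells

$$xU<\Delta\le(1+\eta)xU,\qquad x=\eta(1+\eta)^l,\quad l=0,1,\dots,\quad xU\le u_0 .$$

At fixed $\alpha$ there are finitely many shells. Lemma 4(a) and (C.1) give, for all large $\alpha$ and all shells at once,

$$\phi_{shell}\le\alpha U\Big[(1+\eta)^3\Big(\frac{kx}{t_0}+t_0x^\theta\Big)-x\Big]. \tag{C.3}$$

In the same way $\phi_{core}\le\alpha U\,O(\eta^\theta)$.

As $\eta\to0$, the bracket in (C.3) tends to $\psi(x)$ locally uniformly. It is negative for large $x$, uniformly in small $\eta$. Hence for each $\eta'>0$ there is a $\zeta>0$ such that, for $\eta$ small enough, every set of the cover containing a student with $|\Delta/U-x_*|>\eta'$ has

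$$\phi\le\alpha U(\psi_*-\zeta). \tag{C.4}$$

*Lower bound.* Take the family $S$ of Lemma 5(a), with $b$ the integer nearest to $\kappa/(x_*U)$. By (C.1),

$$\Delta\simeq x_*U,\qquad \nu\ln b\simeq\alpha U\,\frac{kx_*\lambda}\kappa,\qquad\rho_*\simeq\frac{4\kappa Ux_*^\theta}\lambda . \tag{C.5}$$

First let $t\ge2k-1$. Use (2.2.6) with $\beta_1=\sqrt\lambda$ and $M_b\simeq\sqrt{2\ln b}$. The term $\nu\ln b/\beta_1$ is $O(\alpha U\sqrt\lambda)$, so

$$\phi_S\ge\alpha U\Big(2\sqrt{kx_*^{1+\theta}}-x_*-o(1)\Big).$$

Here (C.2) gives $kx_*^{1-\theta}=t_0^2$, and so the right side equals $\alpha U(\psi_*-o(1))$.

Next let $k<t<2k-1$ and use (2.2.5). By (C.5) and (C.2),

$$\frac{\nu\ln b}\beta\simeq\alpha U\frac{kx_*}t,\qquad\frac{\nu s^2}{2\beta}\simeq\alpha Utx_*^\theta,\qquad\frac{s^2}{2\ln b}\to\frac{t-k}{k-1}<1 .$$

This is the high temperature phase of the random energy model [18], in which $\Lambda_b(s)\ge(1-o(1))(\ln b+s^2/2)$. Indeed, the number of $g_l\ge s$ is binomial with the diverging mean $b^{1-o(1)}e^{-s^2/2}$, and each such term contributes at least $e^{s^2}$. The exceptional event is controlled by $\ln\sum_le^{sg_l}\ge sg_1$. So again $\phi_S\ge\alpha U(\psi_*-o(1))$.

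Comparison with (C.4) through (2.2.2) proves $\Delta\simeq x_*U$.

At $\beta=\infty$ the two bounds also show that $\max_w[E(v)-E(w)]/P\simeq U\psi_*$, and here $\psi_*=x_*/(2k-1)$. Since $E(v)/P\to\epsilon_{opt}$, the statement on the training error follows. ∎

**Proof of Theorem 2.**

(a) Use (2.2.6) with $\beta_1=1$. For $j\ge2$, Lemma 5(b) gives

$$\phi_S\ge c\sqrt{\alpha f^{1+\theta}}-C(1+\alpha)f . \tag{C.6}$$

This is positive for small $f$, since $\theta<1$. For $j=1$, Lemma 5(a) gives $\phi_S\ge c\sqrt{\alpha b^{-1-\theta}}-(C\alpha+\ln b)/b$, which is positive for large $b$.

On the other hand, apply Lemma 2 with $\beta_0=\min(\beta,1)$. The set $\{\Delta\le u\}$ has $\phi\le\Sigma(u)/\beta_0+\alpha r(u)$, which tends to zero with $u$ by Lemma 4. Now use (2.2.2).

(b) Take $f$ in (C.6) to be a small constant times $\alpha^{-k}$. Since $k(1+\theta)=2k-1$, we get for $\alpha\ge1$

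$$\phi_S\ge c_1\alpha^{1-k}. \tag{C.7}$$

Apply Lemmas 2 and 4(b) to the shell $u<\Delta\le2u$, with $\beta_0$ a large constant divided by $\alpha$. For large $\alpha$ this $\beta_0$ is below $\min(\beta,1)$, and

$$\phi_{shell}\le-\tfrac12\alpha u+Cu^\theta .$$

The right side is negative for $u\ge C_1\alpha^{-k}$. Finitely many such shells cover $\Delta>C_1\alpha^{-k}$, which proves the upper bound in (4.1.1).

Fix a small $\eta>0$. Since $h(d)/A(d)\to0$ as $d\to0$, there is a $d_0>0$ with $h\le\eta A$ on $[0,d_0]$. Let $\mathcal F$ be the fraction of first-layer units with $d_z\ge d_0$. Let $S'$ be the set of students with $\Delta\le C_1\alpha^{-k}$ and $\mathcal F\le\eta\alpha^{-k}$. By (B.2) and (B.3),

$$N^{-1}\ln|S'|\le C\eta\,\alpha^{-k}+o(1).$$

Now use Lemmas 2 and 4(b) with $\beta_0=\sqrt\eta/\alpha$. Since $k\theta=k-1$, they give $\phi_{S'}\le C\sqrt\eta\,\alpha^{1-k}$, with $C$ independent of $\eta$. For small $\eta$ this is below (C.7).

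The trained student therefore has $\mathcal F>\eta\alpha^{-k}$ with high probability. By (B.2), $A(d_0)\mathcal F\le C\Delta+o(1)$. This gives both the lower bound on $\Delta$ and the upper bound on $\mathcal F$, with $R_0=1-2d_0$. ∎

## D. The Finite Committee

The following facts about the majority function of $K$ bits are used ([19], chapters 2 and 5).

- A bit is pivotal with probability $I_K=2^{1-K}\binom{K-1}{(K-1)/2}$, and $\sqrt{2/(\pi K)}\le I_K\le1/\sqrt K$.
- The Fourier coefficient $\hat m_K(T)$ is zero for even $|T|$ and has the sign $(-1)^{(|T|-1)/2}$ for odd $|T|$. It equals $I_K$ for $|T|=1$.

For Gaussian inputs, unit $z$ disagrees with the corresponding teacher unit with probability exactly $p_z=A(d_z)$. Let $\bar p$ be the mean over the $K$ units. The Fourier expansion gives

$$2\Delta=\sum_{T\subseteq\{1,\dots,K\}}\hat m_L(T)\,\hat m_K(T)\Big[1-\prod_{z\in T}(1-2p_z)\Big].$$

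All terms are nonnegative, so we may keep only those with $|T|=1$. Changing one unit at a time bounds $\rho$. The result is

$$\Delta(w)\ge I_LI_KK\bar p\ge\frac{2\gamma}\pi\bar p,\qquad\rho(w,v)\le I_KK\bar p\le\sqrt K\,\bar p . \tag{D.1}$$

**Proof of Theorem 3.**

(a) Let $w\ne v$ and $\rho=\rho(w,v)$. Each example contributes $\pm1$ to $E(v)-E(w)$ with probabilities $(\rho\mp\Delta)/2$, and 0 otherwise. The Chernoff bound and (D.1) give

$$\Pr[E(w)\le E(v)]\le\big(1-\rho+\sqrt{\rho^2-\Delta^2}\big)^P\le e^{-P\Delta^2/2\rho}\le\exp\Big(-QK_1\sum_zA(d_z)\Big),$$

where $Q=2\gamma^2(P/N)/(\pi^2\sqrt K)$. For $C$ large enough, $QA\ge h+A$ on $[0,1]$. The sum over all $w\ne v$ is then at most

$$\Big(1+\sum_{l=1}^{K_1}e^{-K_1A(l/K_1)}\Big)^K-1\le\Big(1+K_1e^{-\frac2\pi\sqrt{K_1}}\Big)^K-1\to0 .$$

(b) Use the construction of Lemma 5 with $b=4$ and with only unit 1 active. Two such students have $\rho=I_KA(\bar p_1)$, where $\bar p_1$ is the fraction of the weights of unit 1 on which they differ. By concavity they form a block family with $\nu=1/(4K)$ and $\rho_*=I_K/2$.

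Such a student disagrees with $v$ only if unit 1 is wrong and pivotal. On this event the teacher's answer is correlated with $v$'s only through ties among the $L-K$ extra units. Therefore

$$\Delta=p_1I_KI_{L-K+1}\le[K(L-K)]^{-1/2}.$$

Lemmas 2 and 3 do not use $K\to\infty$. With $\beta_1=1$, (2.2.6) gives

$$K\phi_S(\infty)\ge c'\sqrt{\alpha\sqrt K}-\alpha\sqrt{\frac K{L-K}}-C'-o(1),$$

with absolute constants $c',C'$. This is positive in the stated range of $\alpha$.

By (D.1), (B.3) and Lemma 2, the upper limit of $\phi$ for the set $\{\Delta\le u\}$ tends to zero with $u$. The claim follows from (2.2.2). ∎
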